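\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\lip}{\operatorname{Lip}}

\title[Weak invariant manifolds: a short proof]{A short proof of polynomial mixing and large deviations for diffeomorphisms with weak invariant manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a diffeomorphism of a compact Riemannian manifold with a Gibbs-Markov-Young structure whose invariant leaves contract at a merely polynomial speed. Alves and Azevedo showed that a polynomial tail of the return time yields polynomial bounds for the correlations and the large deviations of the SRB measure. We give a short, self-contained proof of both results. The mixing rate on the tower is deduced from convergence to equilibrium without a rate, through one inequality comparing the times $n$ and $4n$. No coupling time, renewal theory or martingale approximation is needed.
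\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the statistical behavior of a diffeomorphism $f:M\to M$ with a \emph{Gibbs-Markov-Young structure}, when only polynomial contraction is available on the invariant leaves. Alves and Azevedo \cite{aa16} proved two theorems on the SRB measure of such a system, one on decay of correlations and one on large deviations. Our purpose is to prove both by a simpler method.

The central difficulty is to show that a return time tail of order $n^{-\zeta}$ gives convergence to equilibrium at the rate $n^{1-\zeta}$ on the quotient of the tower of \cite{y98}. Young \cite{y99} did this by coupling, and \cite{aa16} quotes the version of her result due to Alves and Pinheiro \cite{ap08}. Korepanov, Kosloff and Melbourne \cite{kkm19} found a different, explicit coupling, which is the most elementary proof that we know. These arguments remove mass from a density infinitely many times, control the regularity of what is left, and then estimate the tail of a random sum of waiting times. Other approaches use Birkhoff cones, as in Maume-Deschamps \cite{md01}, or operator renewal theory, as in Sarig \cite{s02}, Gou\"ezel \cite{g04} and Melbourne and Terhesiu \cite{mt14}. For Markov semigroups with a Lyapunov function, Ca\~nizo and Mischler \cite{cm23} obtained subgeometric rates by interpolation.

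Melbourne and Nicol \cite{mn08} and Melbourne \cite{m09} derived large deviations from decay of correlations, the latter by means of a moment inequality of Rio \cite{r00}. To follow this route, \cite{aa16} solves a cohomological equation. The resulting observable is less regular than the original one, so the coupling has to be redone in a larger space. This restricts both $\zeta$ and the H\"older exponent. Recently, Alves, Matias and Melbourne \cite{amm26} used martingale approximation to pass from a given rate of decay to maximal large deviations for invertible systems.

Here we let the distance to equilibrium estimate itself. If $c_n$ is the largest $L^1$ distance to equilibrium at time $n$ of a function of Lipschitz norm one on the quotient tower, then bounded distortion gives
\begin{equation}\label{idea}
c_{4n}\le C\,(c_n+\delta_n)\,c_n+Cn^{1-\zeta},\qquad\text{with }\delta_n\to0 .
\end{equation}
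Indeed, a function which is small in $L^1$ soon becomes small in the Lipschitz norm, except on the high levels of the tower, and then the definition of $c_n$ applies to it a second time. By \eqref{idea}, the bare fact that $c_n\to0$ implies $c_n=O(n^{1-\zeta})$. No speed is required of $\delta_n$, and the tail of a sum of return times is never estimated. Both theorems follow from this one bound by approximating the observables with piecewise constant functions.

We are not aware of an earlier use of \eqref{idea}. The closest idea that we know belongs to the uniformly expanding theory, where a Lasota-Yorke inequality \cite{ly73} turns convergence to equilibrium into exponential convergence; see Galatolo, Nisoli and Saussol \cite{gns15}. The other ingredients are classical. We credit them where they occur and include their proofs. From the literature on towers we take only the construction of the SRB measure, which is needed to state the theorems.

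\subsection{Overview}
Section~\ref{results} contains the hypotheses and the two theorems. In Section~\ref{towers} we set up the towers and prove \eqref{idea} and the mixing rate. Theorems~\ref{A} and~\ref{B} are deduced in Sections~\ref{decay} and~\ref{deviations}. We do not revisit the example on the torus to which \cite{aa16} applies them.

\section{Statement of results}\label{results}

Throughout, $f$ is a diffeomorphism of a compact Riemannian manifold $M$ with distance $d$, and $\leb_\gamma$ is the Riemannian volume of a submanifold $\gamma$.

\subsection{Gibbs-Markov-Young structures}
We recall the setting of \cite[Section 2.1]{aa16}. Let $\Gamma^s$ and $\Gamma^u$ be continuous families of pairwise disjoint $C^1$ stable and unstable disks, of complementary dimensions. Suppose that every disk of one family meets every disk of the other at a single point, with angle bounded away from zero. The set $\Lambda$ of these points is said to have a \emph{hyperbolic product structure}, and $\gamma^s(x)$, $\gamma^u(x)$ are the leaves through $x\in\Lambda$. Passing to a subfamily of $\Gamma^s$ produces an \emph{$s$-subset} of $\Lambda$, and passing to a subfamily of $\Gamma^u$ produces a \emph{$u$-subset}.

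The set $\Lambda$ is a \emph{Gibbs-Markov-Young (GMY) structure} if the following conditions hold for some $C_0>0$, $\alpha>1$ and $0<\beta<1$.
\begin{itemize}
\item[(P$_0$)] $\leb_\gamma(\Lambda\cap\gamma)>0$ for some $\gamma\in\Gamma^u$.
\item[(P$_1$)] There are disjoint $s$-subsets $\Lambda_1,\Lambda_2,\dots$, covering $\leb_\gamma$-almost all of $\Lambda\cap\gamma$ for every $\gamma\in\Gamma^u$, and integers $R_i\ge1$, such that $f^{R_i}(\Lambda_i)$ is a $u$-subset and
$$f^{R_i}(\gamma^s(x))\subseteq\gamma^s(f^{R_i}x),\qquad f^{R_i}(\gamma^u(x))\supseteq\gamma^u(f^{R_i}x)\qquad (x\in\Lambda_i).$$
\end{itemize}
The Markov property (P$_1$) has its usual meaning that each return crosses $\Lambda$ once:
\begin{equation}\label{markov}
f^{R_i}(\Lambda_i\cap\gamma^u(x))=\Lambda\cap\gamma^u(f^{R_i}x)\qquad (x\in\Lambda_i).
\end{equation}
It is used in this sense in \cite[Lemma 3.1 and Appendix A]{aa16}. On $\Lambda_i$ put $R=R_i$ and $f^R=f^{R_i}$. The \emph{separation time} $s(x,y)$ is the first $n\ge0$ at which $(f^R)^nx$ and $(f^R)^ny$ lie in different sets $\Lambda_i$.
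\begin{itemize}
\item[(P$_2$)] $d(f^nx,f^ny)\le C_0n^{-\alpha}$ for $x,y\in\gamma\in\Gamma^s$ and $n\ge1$.
\item[(P$_3$)] $d(f^{-n}x,f^{-n}y)\le C_0n^{-\alpha}$ for $x,y\in\gamma\in\Gamma^u$ and $n\ge1$.
\item[(P$_4$)] The Jacobian $J^u$ of $f^R$ along unstable leaves satisfies
$$\log\frac{J^u(x)}{J^u(y)}\le C_0\beta^{s(f^Rx,f^Ry)}\qquad(x,y\in\Lambda_i\cap\gamma,\ \gamma\in\Gamma^u).$$
\item[(P$_5$)] For $\gamma,\gamma'\in\Gamma^u$, sliding along stable leaves sends $\leb_{\gamma'}|\Lambda$ to a measure having a density $u$ with respect to $\leb_\gamma|\Lambda$, and
$$\log\frac{u(x)}{u(y)}\le C_0\beta^{s(x,y)}\qquad(x,y\in\Lambda\cap\gamma).$$
\end{itemize}
A product formula for $u$ is also assumed in \cite{aa16}; we shall not need it. The points where some iterate of $f^R$ is undefined form a set which is saturated by stable leaves and null on each unstable leaf. We remove them from $\Lambda$.

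\subsection{Main results}
As in \cite{aa16}, the measure $\mu$ is the SRB measure given, for integrable $R$, by the construction of \cite[Theorem 1]{y98}. That is,
\begin{equation}\label{srb}
\mu=\frac1{\int R\,d\nu_0}\sum_{l\ge0}f^l_*\big(\nu_0|\{R>l\}\big),
\end{equation}
where $\nu_0$ is an $f^R$-invariant probability measure on $\Lambda$ with absolutely continuous conditional measures on the leaves of $\Gamma^u$. Nothing else about $\mu$ will be used, not even ergodicity.

For $0<\eta\le1$, let $H_\eta$ be the space of $\eta$-H\"older functions on $M$. We write $\|\varphi\|_{H_\eta}$ for the sum of $\|\varphi\|_\infty$ and the H\"older constant of $\varphi$, and
$$\mathcal C_n(\varphi,\psi,\mu)=\Big|\int(\varphi\circ f^n)\,\psi\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu\Big|.$$

\begin{maintheorem}\label{A}
Let $\Lambda$ be a GMY structure for $f$ with $\gcd\{R_i\}=1$. Assume that $\leb_\gamma\{R>n\}=O(n^{-\zeta})$ for some $\gamma\in\Gamma^u$ and $\zeta>1$. For each $0<\eta\le1$ there is $C>0$ such that
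$$\mathcal C_n(\varphi,\psi,\mu)\le C\,\|\varphi\|_{H_\eta}\|\psi\|_{H_\eta}\max\Big\{\frac1{n^{\zeta-1}},\frac1{n^{\alpha\eta}}\Big\}$$
for all $\varphi,\psi\in H_\eta$ and $n\ge1$.
\end{maintheorem}

The second result concerns the \emph{large deviations}
$$LD(\phi,\varepsilon,n,\mu)=\mu\Big\{\Big|\frac1n\sum_{i=0}^{n-1}\phi\circ f^i-\int\phi\,d\mu\Big|>\varepsilon\Big\}.$$
In \cite{aa16} the sum starts at $i=1$. The proof covers both conventions.

\begin{maintheorem}\label{B}
Under the hypotheses of Theorem~\ref{A}, let
$$p>\max\{1,\zeta-1\}\qquad\text{and}\qquad\frac{\zeta-1}{2p\alpha}<\eta\le1.$$
There is $C>0$ such that, for all $\phi\in H_\eta$, $\varepsilon>0$ and $n\ge1$,
$$LD(\phi,\varepsilon,n,\mu)\le\frac{C\,\|\phi\|_{H_\eta}^{2p}}{\varepsilon^{2p}}\,\frac1{n^{\zeta-1}}.$$
\end{maintheorem}

The corresponding statement in \cite{aa16} is for $\eta>\eta_0$ and $1<\zeta<\zeta_0$, with suitable $\eta_0$ and $\zeta_0$. Since $p>\zeta-1$, Theorem~\ref{B} contains it, with $\eta_0=1/(2\alpha)$ and $\zeta_0$ arbitrary.

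From now on the hypotheses of Theorem~\ref{A} are in force. The letter $C$ stands for constants that depend only on the system, $\eta$ and $p$.

\section{Tower structures}\label{towers}

The first two subsections contain standard constructions and distortion estimates, which go back to \cite{y98,y99}. The argument that replaces coupling is in Subsection~\ref{equilibrium}.

\subsection{Tower maps}
Let $\Delta=\{(x,l):x\in\Lambda,\ 0\le l<R(x)\}$. The \emph{tower map} $F$ sends $(x,l)$ to $(x,l+1)$ if $l+1<R(x)$, and to $(f^Rx,0)$ otherwise. Copying $\nu_0|\{R>l\}$ to the $l$-th level $\Delta_l$ and normalizing gives an $F$-invariant probability measure $\nu$. The map $\pi(x,l)=f^lx$ satisfies $\pi\circ F=f\circ\pi$, and \eqref{srb} reads $\mu=\pi_*\nu$.

Let $\mathcal Q$ be the partition of $\Delta$ into the sets $\Lambda_i\times\{l\}$, and let $\mathcal Q_n=\bigvee_{j=0}^nF^{-j}\mathcal Q$. The next estimate and its proof are those of \cite[Lemma 3.1]{aa16}.

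\begin{lemma}\label{diam}
If $k\ge1$ and $Q\in\mathcal Q_{2k}$, then $\diam(\pi F^kQ)\le2C_0k^{-\alpha}$.
\end{lemma}

\begin{proof}
Given $(x,l),(y,l)\in Q$, let $z$ be the point of $\gamma^u(x)\cap\gamma^s(y)$. Then $(z,l)\in Q$, and $d(f^{k+l}y,f^{k+l}z)\le C_0k^{-\alpha}$ by (P$_2$). Let $r>2k$ be minimal with $F^r(x,l)\in\Delta_0$. The orbits of $(x,l)$ and $(z,l)$ visit the same elements of $\mathcal Q$ before time $r$. By \eqref{markov}, the points $f^{r+l}x$ and $f^{r+l}z$ therefore lie on one leaf of $\Gamma^u$. Now (P$_3$), with $n=r-k$, gives $d(f^{k+l}x,f^{k+l}z)\le C_0k^{-\alpha}$.
\end{proof}

\subsection{Quotient towers}
Let $\gamma$ be the leaf in Theorem~\ref{A}, and put $Y=\Lambda\cap\gamma$ and $m=\leb_\gamma|Y$. We have $m(Y)>0$ by (P$_0$) and (P$_5$). Let $\Theta:\Lambda\to Y$ be the projection along stable leaves. The map $G=\Theta\circ f^R:Y\to Y$ preserves $\bar\nu_0=\Theta_*\nu_0$. By \eqref{markov}, it sends each $\Lambda_i\cap Y$ bijectively onto $Y$; let $h_i$ be the inverse.

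A \emph{branch} of length $|h|=k\ge0$ is a composition $h=h_{i_1}\circ\dots\circ h_{i_k}$. We set $r(h)=R_{i_1}+\dots+R_{i_k}$ and call $hY$ a \emph{$k$-cylinder}. By \eqref{markov} and (P$_3$), the $k$-cylinders have diameter at most $C_0k^{-\alpha}$. Hence the cylinders generate the Borel sets of $Y$, and $d_\beta(x,y)=\beta^{s(x,y)}$ is a metric. It is bounded by $1$ and satisfies
\begin{equation}\label{contract}
d_\beta(hx,hy)=\beta^{|h|}d_\beta(x,y).
\end{equation}
All Lipschitz constants below refer to $d_\beta$. A positive function $g$ is \emph{$K$-regular} if $\lip(\log g)\le K$. Convergent sums of $K$-regular functions are $K$-regular.

\begin{lemma}\label{density}
Let $K=2C_0/(1-\beta)$. The measure $\bar\nu_0$ has a $K$-regular density $\rho$ with respect to $m$. For each branch $h$, the measure $G^{|h|}_*(\bar\nu_0|hY)$ has a $3K$-regular density $g_h$ with respect to $\bar\nu_0$.
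\end{lemma}

\begin{proof}
Let $J_h$ be the density of $G^{|h|}_*(m|hY)$ with respect to $m$. If $|h|=1$, then $J_h=u/(J^u\circ h)$, where $u$ is given by (P$_5$) for the leaf $\gamma'$ containing $f^R(hY)$. This function is $2C_0$-regular by (P$_4$) and (P$_5$). By the chain rule and \eqref{contract}, every $J_h$ is $K$-regular. In particular, all cylinders have positive measure.

By (P$_5$), $\bar\nu_0$ has a density $\rho\in L^1(m)$. Let $\rho_k$ be obtained by averaging $\rho$ on each $k$-cylinder, so that $\rho_k\to\rho$ in $L^1(m)$. The density $\rho_k'$ of $G^k_*(\rho_km)$ is a combination of the $J_h$ with nonnegative coefficients, hence is $K$-regular. By invariance, $\|\rho_k'-\rho\|_{L^1(m)}\le\|\rho_k-\rho\|_{L^1(m)}$. So a subsequence of $\rho_k'$ converges almost everywhere, and by equicontinuity everywhere, to a $K$-regular version of $\rho$. Finally, $g_h=J_h\,(\rho\circ h)/\rho$.
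\end{proof}

The \emph{quotient tower} $(\bar\Delta,\bar F,\bar\nu)$, with levels $\bar\Delta_l$ and partitions $\bar{\mathcal Q}_n$, is built from $(Y,G,\bar\nu_0)$ as $(\Delta,F,\nu)$ was built from $(\Lambda,f^R,\nu_0)$. It is a factor of the latter under $(x,l)\mapsto(\Theta x,l)$. This map identifies $\mathcal Q_n$-measurable functions with $\bar{\mathcal Q}_n$-measurable ones. We also identify $\bar\Delta_0$ with $Y$, and regard $\bar\Delta_l$ as a copy of $\{R>l\}\subseteq Y$. In the rest of this section, integrals and $L^p$ norms are taken with respect to $\bar\nu$.

Let $B_n=\bigcup_{l\le n}\bar\Delta_l$, let $N_n=\sum_{j=1}^n1_Y\circ\bar F^j$ count the returns to the base, and put
$$t_n=\bar\nu(\bar\Delta\setminus B_n),\qquad\delta_n=\int\beta^{N_n}.$$
Since $\rho$ is bounded and every orbit returns infinitely often,
\begin{equation}\label{tail}
t_n\le C\sum_{l>n}m\{R>l\}\le Cn^{1-\zeta}\qquad\text{and}\qquad\delta_n\downarrow0.
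\end{equation}

The \emph{transfer operator} $P$ is defined by $\int(Pv)\,w=\int v\,(w\circ\bar F)$. It is positive, fixes the constants, preserves integrals, and increases neither $\|\cdot\|_1$ nor $\|\cdot\|_\infty$. The preimages of $(y,l)$ under $\bar F^n$ are the points $\hat h(y,l)=(hy,\,r(h)+l-n)$. Here $h$ is the identity if $l\ge n$, and otherwise runs over the branches of positive length with $0\le r(h)+l-n<R_{i_1}$. In either case $N_n\circ\hat h=|h|$. Summing over these $h$, we have
\begin{equation}\label{formula}
P^nv(y,l)=\sum_hg_h(y)\,v\big(\hat h(y,l)\big).
\end{equation}
We always use this version of $P^nv$; the identity $\sum_hg_h=1$ holds everywhere on the level, by continuity. Note that
\begin{equation}\label{climb}
P^nv(y,l)=P^{n-l}v(y,0)\qquad(l\le n).
\end{equation}
For $v:\bar\Delta\to\mathbb R$ define
$$\|v\|_{(l)}=\sup_{\bar\Delta_l}|v|+\lip(v|\bar\Delta_l),\qquad\|v\|=\sup_l\|v\|_{(l)},$$
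where $l$ runs over the nonempty levels. Item (3) below is a Lasota-Yorke inequality on the base.

\begin{lemma}\label{LY}
There is $D\ge1$ such that, for all $n\ge0$ and all bounded $v$,
\begin{enumerate}
\item $\|P^nv\|\le D\|v\|$;
\item $\|P^nv\|\le D\|v\|_\infty$, if $v$ is $\bar{\mathcal Q}_n$-measurable;
\item $\|P^nv\|_{(0)}\le D\big(\|v\|_1+\delta_n\|v\|\big)$;
\item $\sup_YP^nv\le D\big(\inf_YP^nv+\delta_n\|v\|\big)$, if $v\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{formula}, the mean of $g_h$ on $\bar\Delta_l$ is $a_h=\bar\nu(\hat h\bar\Delta_l)/\bar\nu(\bar\Delta_l)$, and $\sum_ha_h=1$. Regularity gives $\|g_h\|_{(l)}\le D_0a_h$, with $D_0=(1+3K)e^{3K}$. As the norm is submultiplicative,
\begin{equation}\label{basic}
\|P^nv\|_{(l)}\le D_0\sum_ha_h\,\|v\circ\hat h\|_{(l)}.
\end{equation}
By \eqref{contract} we have $\|v\circ\hat h\|_{(l)}\le\|v\|$, which gives (1). If $v$ is $\bar{\mathcal Q}_n$-measurable, then $v\circ\hat h$ is constant on each element of $\bar{\mathcal Q}_0$ in $\bar\Delta_l$. Distinct elements are at distance $1$, so $\|v\circ\hat h\|_{(l)}\le3\|v\|_\infty$, which gives (2).

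Now let $l=0$. The Lipschitz constant of $v\circ\hat h$, and hence also its oscillation, is at most $\beta^{|h|}\|v\|$. Thus $\|v\circ\hat h\|_{(0)}\le\inf_{\hat hY}|v|+2\beta^{|h|}\|v\|$. Since the sets $\hat hY$ are disjoint,
$$\sum_ha_h\inf_{\hat hY}|v|\le\frac{\|v\|_1}{\bar\nu(Y)}\qquad\text{and}\qquad\sum_ha_h\beta^{|h|}\le\frac{\delta_n}{\bar\nu(Y)},$$
so (3) follows from \eqref{basic}. Finally, for $v\ge0$ and $x,y\in Y$,
$$P^nv(x)\le\sum_hg_h(x)\big(v(\hat hy)+\beta^{|h|}\|v\|\big)\le e^{3K}P^nv(y)+\frac{D_0\delta_n}{\bar\nu(Y)}\|v\|.$$
This is (4). We may take $D=3D_0/\bar\nu(Y)$ throughout.
\end{proof}

\subsection{Convergence to equilibrium}\label{equilibrium}
Consider the nonincreasing sequence
$$c_n=\sup\Big\{\Big\|P^nv-\int v\,\Big\|_1:\ \|v\|\le1\Big\}.$$
We first show that it tends to zero. This qualitative fact is known \cite{y99}; we prove it with a minorization in the manner of Doeblin.

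\begin{lemma}\label{soft}
$c_n\to0$.
\end{lemma}

\begin{proof}
Fix $a>0$. We claim that there are $T\ge1$ and $\kappa>0$ such that
\begin{equation}\label{minor}
v\ge0,\quad\|v\|\le1,\quad\int v\ge a\qquad\Longrightarrow\qquad P^Tv\ge\kappa1_Y.
\end{equation}
Choose $n$ with $t_n<a/2$ and $D\delta_n<a/4$. The function $P^{2n}v$ is at most $1$ and has integral at least $a$, so it exceeds $a/2$ somewhere on $B_n$. By \eqref{climb}, $\sup_YP^jv>a/2$ for some $n\le j\le2n$. Lemma~\ref{LY}(4) then gives $P^jv\ge\frac a{4D}1_Y$. Since $\gcd\{R_i\}=1$, there is $r_0$ such that every $r\ge r_0$ equals $r(h)$ for some branch $h$, and then $\inf_YP^r1_Y\ge\inf g_h>0$. So \eqref{minor} holds with
$$T=2n+r_0,\qquad\kappa=\frac a{4D}\,\min_{r_0\le r\le r_0+n}\ \inf_YP^r1_Y.$$

Suppose that $\int w=0$, $\|w\|\le1$ and $\|w\|_1\ge2a$. Then \eqref{minor} applies to the positive and negative parts $w^\pm$, and
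$$\|P^Tw\|_1\le\|P^Tw^+-\kappa1_Y\|_1+\|P^Tw^--\kappa1_Y\|_1=\|w\|_1-2\kappa\bar\nu(Y).$$
Given any $v$ with $\|v\|\le1$, the functions $w_j=P^j(v-\int v)/(2D)$ have mean zero, and $\|w_j\|\le1$ by Lemma~\ref{LY}(1). So the nonincreasing sequence $\|w_j\|_1\le1$ loses at least $2\kappa\bar\nu(Y)$ every $T$ steps until it is below $2a$. This happens by a time $j$ that does not depend on $v$, and then $c_j\le4Da$.
\end{proof}

We come to the main step.

\begin{theorem}\label{rate}
For every $n\ge1$,
\begin{equation}\label{recursion}
c_{4n}\le D\,(c_n+2D\delta_n)\,c_n+4t_n.
\end{equation}
Consequently, $c_n\le Cn^{1-\zeta}$.
\end{theorem}

\begin{proof}
Let $\|v\|\le1$ and $v_n=P^n(v-\int v)$. Then $\|v_n\|_1\le c_n$, $\|v_n\|\le2D$ and $\|v_n\|_\infty\le2$. Split
$$P^{2n}v_n=w+w',\qquad w=1_{B_n}P^{2n}v_n.$$
Clearly $\|w'\|_1\le2t_n$. By \eqref{climb} and Lemma~\ref{LY}(3),
$$\|w\|\le\max_{l\le n}\|P^{2n-l}v_n\|_{(0)}\le D(c_n+2D\delta_n).$$
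Since $\int w+\int w'=0$,
$$\Big\|P^{4n}v-\int v\,\Big\|_1\le\Big\|P^nw-\int w\,\Big\|_1+\Big\|P^nw'-\int w'\,\Big\|_1\le c_n\|w\|+2\|w'\|_1,$$
which proves \eqref{recursion}.

By Lemma~\ref{soft} and \eqref{tail}, there is $n_0$ such that $D(c_n+2D\delta_n)\le4^{-\zeta}$ for $n\ge n_0$. For such $n$, the numbers $b_n=n^{\zeta-1}c_n$ satisfy $b_{4n}\le b_n/4+C$. Hence $b_n$ is bounded along the sequence $4^jn_0$. As $c_n$ is nonincreasing, $b_n$ is bounded.
\end{proof}

Applying the theorem to $P^kv$ and using Lemma~\ref{LY}(2), we obtain the only estimate on $P$ that is needed below.

\begin{corollary}\label{cylinder}
If $v$ is bounded and $\bar{\mathcal Q}_k$-measurable, then for all $n>k$
$$\Big\|P^nv-\int v\,\Big\|_1\le\frac{C\,\|v\|_\infty}{(n-k)^{\zeta-1}}.$$
\end{corollary}

\section{Decay of correlations}\label{decay}

We discretize the observables, as in \cite{y98,ap08,aa16}. For $\varphi\in H_\eta$ and $k\ge1$, let $\varphi_k$ be obtained by averaging $\varphi\circ\pi\circ F^k$ with respect to $\nu$ on each element of $\mathcal Q_{2k}$. We view $\varphi_k$ also as a function on $\bar\Delta$. Then $\|\varphi_k\|_\infty\le\|\varphi\|_\infty$ and $\int\varphi_k\,d\bar\nu=\int\varphi\,d\mu$, and Lemma~\ref{diam} gives
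\begin{equation}\label{approx}
\|\varphi\circ\pi\circ F^k-\varphi_k\|_\infty\le C\|\varphi\|_{H_\eta}\,k^{-\alpha\eta}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{A}]
We may suppose that $\|\varphi\|_{H_\eta},\|\psi\|_{H_\eta}\le1$ and $n\ge3$. Let $k=\lfloor n/3\rfloor$. The map $\pi\circ F^k$ sends $\nu$ to $\mu$ and semiconjugates $F$ to $f$. Hence, by \eqref{approx}, the integral $\int(\varphi\circ f^n)\,\psi\,d\mu$ differs by at most $Ck^{-\alpha\eta}$ from
$$\int(\varphi_k\circ F^n)\,\psi_k\,d\nu=\int\varphi_k\,P^n\psi_k\,d\bar\nu.$$
Corollary~\ref{cylinder} now yields
$$\mathcal C_n(\varphi,\psi,\mu)\le\Big\|P^n\psi_k-\int\psi_k\,d\bar\nu\Big\|_1+\frac C{k^{\alpha\eta}}\le\frac C{(n-2k)^{\zeta-1}}+\frac C{k^{\alpha\eta}}.$$
Both $k$ and $n-2k$ are at least $n/5$, and the theorem follows.
\end{proof}

\section{Large deviations}\label{deviations}

As in \cite{m09,aa16}, we bound a moment of the Birkhoff sums. For $v:\bar\Delta\to\mathbb R$ write $S_nv=\sum_{i=0}^{n-1}v\circ\bar F^i$. Up to the constant, the next lemma is a case of Rio's inequality \cite[Theorem 2.5]{r00}. Its proof adapts the arguments of Rio and of Dedecker and Doukhan \cite{dd03}.

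\begin{lemma}\label{rio}
If $p>1$ and $v$ is bounded, then
$$\|S_nv\|_{2p}^2\le8p^2\,n\,\|v\|_\infty\sum_{j=0}^{n-1}\|P^jv\|_p.$$
\end{lemma}

\begin{proof}
Put $q=2p$, $\Phi(t)=|t|^q$, $S_i=S_iv$ and $A=\max_{i\le n}\|S_i\|_q$. For $1\le i\le n$ we have $S_i=v+S_{i-1}\circ\bar F$, with $S_0=0$. Let $E_i=\Phi'(S_i)-\Phi'(S_{i-1}\circ\bar F)$, so that
$$\Phi'(S_i)=\sum_{j=0}^{i-1}E_{i-j}\circ\bar F^j.$$
By the mean value theorem, $|E_i|\le q^2\|v\|_\infty(|S_i|^{q-2}+|S_{i-1}\circ\bar F|^{q-2})$. The exponent conjugate to $p$ is $p'=q/(q-2)$, so $\|E_i\|_{p'}\le2q^2\|v\|_\infty A^{q-2}$. The invariance of $\bar\nu$, the convexity of $\Phi$ and H\"older's inequality give
\begin{align*}
\|S_i\|_q^q-\|S_{i-1}\|_q^q\le\int v\,\Phi'(S_i)\,d\bar\nu&=\sum_{j=0}^{i-1}\int(P^jv)\,E_{i-j}\,d\bar\nu\\
&\le2q^2\|v\|_\infty A^{q-2}\sum_{j=0}^{n-1}\|P^jv\|_p.
\end{align*}
Summing over $i$, we find that $A^q$ is at most $n$ times the last expression. If $A>0$, divide by $A^{q-2}$; otherwise there is nothing to prove.
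\end{proof}

Let $p$ and $\eta$ be as in Theorem~\ref{B}, and put $\sigma=(\zeta-1)/(2p)$. The hypotheses give $2\sigma<1$ and $\sigma<\alpha\eta$.

\begin{lemma}\label{moment}
If $k\ge1$ and $v$ is bounded, $\bar{\mathcal Q}_k$-measurable and of mean zero, then
$$\|S_nv\|_{2p}\le C\,\|v\|_\infty\,k^\sigma n^{1-\sigma}\qquad(n\ge1).$$
\end{lemma}

\begin{proof}
For all $j\ge0$ we have $\|P^jv\|_1\le C\|v\|_\infty(k/(j+1))^{\zeta-1}$. This is trivial for $j<2k$, and follows from Corollary~\ref{cylinder} for $j\ge2k$. Hence
$$\|P^jv\|_p\le\|v\|_\infty^{1-1/p}\,\|P^jv\|_1^{1/p}\le C\|v\|_\infty\Big(\frac k{j+1}\Big)^{2\sigma}.$$
As $2\sigma<1$, the sum over $j<n$ is at most $C\|v\|_\infty k^{2\sigma}n^{1-2\sigma}$. Apply Lemma~\ref{rio}.
\end{proof}

We pass to H\"older observables by telescoping their discretizations, a familiar device for functions of mixing sequences. It takes the place of the cohomological equation in \cite{aa16}.

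\begin{proof}[Proof of Theorem~\ref{B}]
Suppose first that $\int\phi\,d\mu=0$ and $\|\phi\|_{H_\eta}\le1$, and define $\phi_k$ as in Section~\ref{decay}. The function $\phi_{2k}-\phi_k\circ F^k$ is $\mathcal Q_{4k}$-measurable and has mean zero. It is bounded by $Ck^{-\alpha\eta}$, because by \eqref{approx} both of its terms are that close to $\phi\circ\pi\circ F^{2k}$. Lemma~\ref{moment} and the invariance of $\bar\nu$ give
$$\|S_n\phi_1\|_{2p}\le Cn^{1-\sigma},\qquad\|S_n\phi_{2k}\|_{2p}\le\|S_n\phi_k\|_{2p}+Ck^{\sigma-\alpha\eta}n^{1-\sigma}.$$
Since $\sigma<\alpha\eta$, summing over $k=1,2,4,\dots$ shows that $\|S_n\phi_{2^j}\|_{2p}\le Cn^{1-\sigma}$ for all $j$. By \eqref{approx}, for fixed $n$ these norms converge to the norm of $\sum_{i=0}^{n-1}\phi\circ f^i$ in $L^{2p}(\mu)$ as $j\to\infty$.

Centering and scaling, we conclude that every $\phi\in H_\eta$ satisfies
$$\Big\|\frac1n\sum_{i=0}^{n-1}\phi\circ f^i-\int\phi\,d\mu\Big\|_{L^{2p}(\mu)}\le C\|\phi\|_{H_\eta}\,n^{-\sigma}.$$
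Omitting the term $i=0$ changes the left side by at most $\|\phi\|_\infty/n$, so the bound holds with either convention. Since $2p\sigma=\zeta-1$, Markov's inequality completes the proof.
\end{proof}

\end{document}
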